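# Hereditary categories without Serre duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a connected Ext-finite hereditary abelian category over an algebraically closed field, and let $X$ be an object of infinite length. We prove that either the Serre subcategory generated by $X$ contains the finite-dimensional representations of an infinite acyclic quiver, or $\mathcal A$ is derived equivalent to a finite acyclic quiver or a weighted projective curve. No Serre duality, tilting object or chain condition is assumed. As consequences, we classify the numerically finite hereditary categories and those without exceptional objects, and we answer two questions of Reiten and Van den Bergh on Grothendieck groups.

## 1. Introduction

Throughout, $k$ is an algebraically closed field. A *hereditary category* is an essentially small $k$-linear abelian category with finite-dimensional $\operatorname{Hom}$ and $\operatorname{Ext}^1$ spaces and with $\operatorname{Ext}^2=0$.

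Bautista, Liu and Paquette [BLP] studied the hereditary categories $\operatorname{rep}^+(Q)$ of finitely presented representations of infinite quivers. There, an object of infinite length has an infinite path in its support, and such a path destroys some almost split sequences [BLP, Cor. 1.7, Thm. 3.7]. These examples lie outside the general classification theorems, which all assume Serre duality or a condition implying it:

- Happel [H] classified the hereditary categories with a tilting object.
- Reiten and Van den Bergh [RV2] classified the noetherian ones with Serre duality.
- Van Roosmalen [vR] classified those with Serre duality that are numerically finite or have no exceptional objects.

Without Serre duality, the classifications known to me concern length categories [G] and subcategories of sheaves on curves [EL, E]. We show that, for categories with an object of infinite length, infinite quivers are the only obstruction to Serre duality and to classification.

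Call a connected hereditary category **classical** if it is derived equivalent to one of the following:

- $\operatorname{mod}kQ$, for a finite acyclic quiver $Q$;
- the coherent sheaves on a weighted projective curve, that is, the coherent modules over a hereditary order on a smooth projective curve.

A full subcategory is *wide* if it is closed under kernels, cokernels and extensions. We write $\langle X\rangle$ for the Serre subcategory generated by $X$.

**Main Theorem.** *Let $\mathcal A$ be a connected hereditary category and $X$ an object of infinite length. Exactly one of the following holds.*

*(a) $\langle X\rangle$ has a wide subcategory equivalent to the category of finite-dimensional representations of an acyclic quiver with infinitely many vertices.*

*(b) $\mathcal A$ is classical.*

*In case (b), $\mathcal A=\langle X\rangle$, and $\mathcal A$ has Serre duality, almost split sequences, and no nonzero projective or injective objects.*

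Let $\operatorname{nil}Q$ denote the finite-dimensional nilpotent representations of a quiver $Q$, which may be infinite and may have cycles. Let $\chi$ be the Euler form. Call $\mathcal A$ *numerically finite* if $K_0(\mathcal A)/\{v:\chi(v,-)=0\}$ is finitely generated.

**Corollary.** *Let $\mathcal A$ be a nonzero connected hereditary category.*

1. *If $\mathcal A$ is numerically finite, then it is classical or equivalent to some $\operatorname{nil}Q$.*
2. *If $\mathcal A$ has no exceptional objects, then it is derived equivalent to a smooth projective curve of positive genus, or equivalent to $\operatorname{nil}Q$ where $Q$ has a loop at every vertex.*
3. *$K_0(\mathcal A)$ is finitely generated if and only if $\mathcal A$ has a tilting object or $\mathcal A\simeq\operatorname{nil}Q$ with $Q$ finite.*
4. *$K_0(\mathcal A)$ has $\mathbb Z$ as a direct summand. In particular it is nonzero.*

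Parts 1 and 2 remove Serre duality from both classification theorems of [vR]. Part 3 solves the problem posed in the introduction of [RV1], which was solved there for noetherian categories with Serre duality. Part 4 answers, over algebraically closed fields, the question at the end of [RV1, §3].

**Method.** We construct Serre duality and then apply [vR]. The main case is that of no exceptional objects. In §3 we take a brick of infinite length with the fewest self-extensions and prove an analogue of the vanishing of $H^1$ for line bundles of large degree. The idea of minimizing self-extensions and making a Clifford-type estimate comes from [vR, §3], where it is applied to maps $X\to\tau X$. Here no translation $\tau$ is available. In §4 we show that the vanishing forces Serre duality on a subcategory, and in §5 that such a subcategory splits off. In §6 we treat exceptional objects by the perpendicular calculus of [GL, HR].

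We do not classify the categories in case (a).

## 2. Preliminaries

### Notation

Write $D=\operatorname{Hom}_k(-,k)$, $\hom=\dim\operatorname{Hom}$ and $\operatorname{ext}=\dim\operatorname{Ext}^1$. Put
$$\chi=\hom-\operatorname{ext},\qquad q(X)=\chi(X,X),\qquad (X,Y)=\chi(X,Y)+\chi(Y,X).$$
A *brick* is an object with endomorphism ring $k$. It is *exceptional* if it has no self-extensions. A sequence $E_1,E_2,\dots$ of exceptional objects is *exceptional* if $\operatorname{Hom}(E_i,E_j)=0=\operatorname{Ext}^1(E_i,E_j)$ for $i<j$. Its Gram matrix for $\chi$ is unitriangular, so exceptional sequences in a numerically finite category have bounded length.

We write $\operatorname{Filt}(\mathcal X)$ for the objects having a finite filtration with factors in $\mathcal X$. Thus $\langle X\rangle$ consists of the objects filtered by subquotients of $X$.

Since $\operatorname{Ext}^1$ is right exact in each variable,
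$$\operatorname{Ext}^1(X,Y)\to\operatorname{Ext}^1(X',Y')\ \text{ is onto if } X'\subseteq X \text{ and } Y' \text{ is a quotient of } Y. \tag{2.1}$$
The perpendicular category $\mathcal X^\perp=\{Y:\operatorname{Hom}(\mathcal X,Y)=0=\operatorname{Ext}^1(\mathcal X,Y)\}$ is wide, and so is ${}^\perp\mathcal X$. A wide subcategory is again hereditary, and its derived category embeds fully in $D^b(\mathcal A)$. Every complex is the sum of its shifted cohomology objects. Every hereditary category is Krull–Schmidt and is the direct sum of its connected components. "Dually" means "in $\mathcal A^{\mathrm{op}}$".

### Quoted results

A category $\mathcal A$ is *saturated* if every covariant or contravariant cohomological functor $H$ on $D^b(\mathcal A)$ with $\sum_n\dim H(X[n])<\infty$ for all $X$ is representable.

**(Q1)** [RV2, Thm. A and §I.1] $\mathcal A$ has Serre duality if and only if all functors $D\operatorname{Hom}(X,-)$ and $D\operatorname{Hom}(-,X)$ on $D^b(\mathcal A)$ are representable. In that case $\mathcal A$ has almost split sequences. Moreover, the indecomposable projectives $P$ correspond bijectively to the indecomposable injectives $I$, with the simple top of $P$ isomorphic to the socle of $I$.

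**(Q2)** [vR, Thms. 1 and 3] Let $\mathcal A$ be connected with Serre duality. If $\mathcal A$ is numerically finite, it is classical or derived equivalent to a tube. If $\mathcal A$ has no exceptional objects, it is derived equivalent to a homogeneous tube or to a smooth projective curve of positive genus. Here a tube is $\operatorname{nil}Q$ for an oriented cycle $Q$, and it is homogeneous if $Q$ is a single loop.

**(Q3)** [BK, §2], [RV2, Thm. C and §V.1] Classical categories are saturated, and tubes are not. If $\mathcal C\subseteq\mathcal A$ is a saturated wide subcategory, then $D^b(\mathcal C)\to D^b(\mathcal A)$ has both adjoints. If $D^b(\mathcal A)$ has a finite semiorthogonal decomposition with saturated pieces, then $\mathcal A$ is saturated.

**(Q4)** [G], [E, Thm. C] A hereditary length category is equivalent to $\operatorname{nil}Q$, where $Q$ is the Ext-quiver of its simple objects.

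Classical categories are numerically finite; for curves this follows from Riemann–Roch.

### Three elementary lemmas

The first lemma is standard; see [vR, §3.1].

**Lemma 2.1.** *Every nonzero object $X$ has a brick that is both a subobject and a quotient of $X$.*

*Proof.* If $X$ is not a brick, it has a nonzero noninvertible endomorphism, with image $I$. The natural injection $\operatorname{End}I\to\operatorname{End}X$ misses the identity. Induct on $\hom(X,X)$. ∎

**Lemma 2.2.** *If $K_0\supset K_1\supset\cdots$ is an infinite chain with all factors isomorphic to $J$, then $\chi(F,J)\ge0\ge\chi(J,F)$ for every object $F$.*

*Proof.* For all $n$ we have
$$n\chi(F,J)=\chi(F,K_0/K_n)\ge-\operatorname{ext}(F,K_0),\qquad n\chi(J,F)\le\hom(K_0,F).\qquad ∎$$

**Lemma 2.3.** *Suppose that $\operatorname{Hom}(K,L)\ne0$ and $\operatorname{Ext}^1(K,M)\neq0$, and that $\operatorname{Ext}^1(\ker f,M)=0$ for every nonzero $f:K\to L$. Then*
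$$\operatorname{ext}(L,M)\ge\hom(K,L)+\operatorname{ext}(K,M)-1.$$

*Proof.* Each nonzero $f$ induces a surjection $\operatorname{Ext}^1(L,M)\to\operatorname{Ext}^1(K,M)$. So the map
$$\operatorname{Hom}(K,L)\otimes D\operatorname{Ext}^1(K,M)\to D\operatorname{Ext}^1(L,M)$$
kills no nonzero pure tensor. Its projectivized kernel therefore misses the Segre variety. Since $k$ is algebraically closed, this gives the bound (Hopf's lemma). ∎

## 3. A vanishing theorem

A **vanishing pair** is a pair $(Z,W)$ of nonzero objects with
$$\langle Z\rangle=\langle W\rangle\qquad\text{and}\qquad\operatorname{Ext}^1(Z,W)=0.$$
The model is $(\mathcal O(-nx),\mathcal O)$ on a curve, for $n\gg0$. The existence of a vanishing pair is a self-dual property.

**Proposition 3.1.** *If $\mathcal A$ has no exceptional objects and is not a length category, then it has a vanishing pair.*

We assume these hypotheses throughout this section.

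### 3.1. First consequences

Given a nonzero map $X\to Y$, apply Lemma 2.1 to its image. The resulting brick has a self-extension, so (2.1) gives
$$\operatorname{Hom}(X,Y)\neq0\ \Longrightarrow\ \operatorname{Ext}^1(Y,X)\ne0. \tag{3.1}$$
If $X$ is a brick and $0\ne K\subsetneq X$, then $\operatorname{Hom}(X,K)=0=\operatorname{Hom}(X/K,X)$. Hence
$$q(X)\le0,\qquad\chi(X,K)<0,\qquad\chi(X/K,X)<0. \tag{3.2}$$

**Lemma 3.2.** *If $F$ has finite length, then $(F,Y)\le0$ for all $Y$. In particular $q(F)\le0$.*

*Proof.* We may assume that $F$ is simple. Nonzero maps $F\to Y$ are monic and $\operatorname{ext}(F,F)\ge1$, so Lemma 2.3 gives $\hom(F,Y)\le\operatorname{ext}(Y,F)$. Dually, $\hom(Y,F)\le\operatorname{ext}(F,Y)$. ∎

**Lemma 3.3.** *For a simple object $S$ and an object $Y$, the following are equivalent:*

*(i) $\chi(Y,S)>0$;*

*(ii) there is an infinite chain $Y=K_0\supset K_1\supset\cdots$ with all factors $S$.*

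*If they hold, then $\chi(-,S)\ge0\ge\chi(S,-)$ on $\mathcal A$, and both functions vanish on objects of finite length.*

*Proof.* If $\chi(K,S)>0$, there is an epimorphism $K\to S$. Its kernel $K'$ satisfies $\chi(K',S)=\chi(K,S)-q(S)>0$. So (i) implies (ii).

Assume (ii). Lemma 2.2 gives the two inequalities. Let $T$ be simple. Then $\chi(T,S)\le0$, so $\chi(T,S)=0$. If $\chi(S,T)<0$, then
$$\chi(K_n,T)=\chi(Y,T)-n\chi(S,T)>0\qquad(n\gg0).$$
The first paragraph and Lemma 2.2 then give $\chi(-,T)\ge0$, a contradiction. So $\chi(S,T)=0$ too.

In particular $\operatorname{ext}(S,S)=1$. By (Q4), $\operatorname{Filt}(S)$ is the category of finite-dimensional nilpotent $k[t]$-modules. Such a module of length $n$ has at least $n$ independent endomorphisms. Therefore
$$n\chi(Y,S)=\chi(Y,Y/K_n)\ge n-\operatorname{ext}(Y,Y)$$
for all $n$, and (i) follows. ∎

**Lemma 3.4.** *There is a brick of infinite length.*

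*Proof.* Choose $Y$ of infinite length with $\operatorname{ext}(Y,Y)$ minimal. We claim that $\chi(Y,S)>0$ for every simple quotient $S$ of $Y$.

If not, Lemma 3.3 shows that the process of taking kernels of epimorphisms onto $S$ stops. It yields $K\subset Y$ with $0\ne T=Y/K\in\operatorname{Filt}(S)$ and $\operatorname{Hom}(K,T)=0$. The composite
$$\operatorname{Ext}^1(T,Y)\twoheadrightarrow\operatorname{Ext}^1(T,T)\hookrightarrow\operatorname{Ext}^1(Y,T)$$
is nonzero by (3.1), and it factors through $\operatorname{Ext}^1(T,Y)\to\operatorname{Ext}^1(Y,Y)$. So the surjection $\operatorname{Ext}^1(Y,Y)\to\operatorname{Ext}^1(K,Y)$ is not injective. Also $\operatorname{Ext}^1(K,K)$ embeds in $\operatorname{Ext}^1(K,Y)$. Thus $\operatorname{ext}(K,K)<\operatorname{ext}(Y,Y)$, although $K$ has infinite length. This proves the claim.

Dually, $\chi(S,Y)>0$ for every simple subobject $S$ of $Y$. By Lemma 3.2, no simple object is both a subobject and a quotient of $Y$.

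Let $B$ be a brick that is a subobject and a quotient of $Y$. Suppose that $B$ has finite length, and let $S$ be a simple quotient of $B$. By the claim and Lemma 3.3, $S$ has no extensions with other simple objects, in either direction. Since $B$ is indecomposable, $B\in\operatorname{Filt}(S)$. So $S$ embeds in $B$, and hence in $Y$, a contradiction. ∎

Fix a brick $X$ of infinite length for which
$$g=\operatorname{ext}(X,X)\ge1$$
is minimal. For $K\subseteq X$ put $d(K)=-\chi(X,K)$. This function is additive, and $d(X)=g-1$. If $K$ is nonzero and proper, then $d(K)=\operatorname{ext}(X,K)>0$.

Up to duality there are two cases.

### 3.2. Case I: some proper subobject $K$ has $\operatorname{Ext}^1(K,X)\ne0$

Call $K\subseteq X$ *active* if $\operatorname{Ext}^1(K,X)\ne0$. If $K$ is active and $f:K\to X$ is a map, then $\ker f$ or $\operatorname{im}f$ is active.

Call a proper active subobject $K$ *reduced* if every nonzero map $K\to X$ is monic or epic, and has inactive kernel.

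**Step 1. A reduced subobject exists.**

Choose a proper active $K$ with $d(K)$ minimal. If a nonzero map $K\to X$ were neither monic nor epic, its kernel and image would be proper subobjects with smaller $d$, and one would be active. So every nonzero map $K\to X$ is monic or epic.

If an epimorphism $K\to X$ has an active kernel $N$, then $d(N)\le d(K)$, and we replace $K$ by $N$. This process stops. Otherwise Lemma 2.2 would give $\chi(-,X)\ge0$, contrary to (3.2).

**Step 2. If $K$ is reduced, then $Y=X/K$ has finite length and $\chi(X,Y)>0$.**

Put $h=\hom(K,X)$ and $w=\operatorname{ext}(K,X)\ge1$. Lemma 2.3 gives $h+w-1\le g$. Together with (3.2), this gives
$$0<-\chi(Y,X)=(h-w)-(1-g)\le2g-2. \tag{3.3}$$
In particular $g\ge2$. We next prove
$$q(Y)>1-g. \tag{3.4}$$

*Subcase A: there is an epimorphism $K\to X$.* Its kernel $N$ is nonzero, because $X$ is a brick, and $[N]=-[Y]$ in $K_0$. Also $\operatorname{Hom}(Y,N)=0$. So $q(Y)=-\chi(Y,N)\ge0$, which gives (3.4). Moreover $\chi(X,Y)=d(N)>0$.

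*Subcase B: every nonzero map $K\to X$ is monic.* Then $K$ is a brick. Lemma 2.3 with $L=X$ and $M=K$ gives $\operatorname{ext}(X,K)\ge h-q(K)$. Hence
$$q(Y)=q(X)+q(K)+\operatorname{ext}(X,K)-(h-w)\ge q(X)+w,$$
which again gives (3.4).

Now choose a brick $B_1$ that is a subobject and a quotient of $Y$. Do the same for $Y/B_1$, and continue. The additive function $-\chi(-,X)$ is positive on all nonzero quotients of $Y$, so this process stops. It filters $Y$ by bricks $B_i$, each a proper quotient of $X$. By (2.1) and (3.3),
$$\sum_i\operatorname{ext}(B_i,B_i)\le\sum_i\operatorname{ext}(B_i,X)=-\chi(Y,X)\le2g-2.$$
By minimality of $g$, at most one $B_i$ has infinite length. If one does, say $B$, then $[Y]=[B]+[F]$ with $F$ of finite length. Lemma 3.2 gives
$$q(Y)=q(B)+(B,F)+q(F)\le q(B)\le1-g,$$
contradicting (3.4). So $Y$ has finite length.

It remains to prove $\chi(X,Y)>0$ in Subcase B. There $K$ is a brick of infinite length, so $q(K)\le q(X)$. In the identity
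$$q(X)=q(K)+(K,Y)+q(Y),$$
the last two terms are nonpositive, and so both vanish. Thus $(X,Y)=0$ and $\chi(X,Y)=-\chi(Y,X)>0$.

**Step 3. The vanishing pair.**

By Steps 1 and 2, some simple object $S$ has $\chi(X,S)>0$. Lemma 3.3 gives a chain $X=K_0\supset K_1\supset\cdots$ with factors $S$. It also shows that
$$\rho=-\chi(S,-)$$
is nonnegative and vanishes on objects of finite length. By (3.2), $\rho(X)>0$. Also $\operatorname{Hom}(S,X)=0$, since $S$ is a proper quotient of the brick $X$.

We claim that every $N\subseteq X$ with $\rho(N)<\rho(X)$ is inactive. Otherwise take a counterexample with $d(N)$ minimal. The kernel and image of any map $N\to X$ also have $\rho<\rho(X)$. As in Step 1, minimality forces every nonzero map $N\to X$ to be monic. So $N$ is reduced, and $X/N$ has finite length by Step 2. Then $\rho(N)=\rho(X)$, a contradiction.

Let $f:K_n\to X$ be nonzero, with image $I$. If $\rho(I)=0$, then $I\neq X$ and $I\in S^\perp$. This would give $\operatorname{Hom}(K_n,I)=\operatorname{Hom}(X,I)=0$, which is absurd. So $\rho(\ker f)<\rho(K_n)=\rho(X)$, and $\ker f$ is inactive.

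If $K_n$ is active, Lemma 2.3 therefore gives
$$g\ge\hom(K_n,X)\ge\chi(K_n,X)=1-g+n\rho(X).$$
So $\operatorname{Ext}^1(K_n,X)=0$ for $n\ge2g$. Since $S$ is a quotient of $K_n$, we have $\langle K_n\rangle=\langle X\rangle$. Thus $(K_n,X)$ is a vanishing pair.

### 3.3. Case II: $\operatorname{Ext}^1(K,X)=0=\operatorname{Ext}^1(X,X/K)$ for all $0\neq K\subsetneq X$

For such $K$ the map $\operatorname{Ext}^1(X,K)\to\operatorname{Ext}^1(X,X)$ is onto, so $d(K)\ge g>d(X)$. Let $m$ be the minimum of $d$ on nonzero proper subobjects, and let $\mathcal K$ be the set of those attaining it. Fix $K\in\mathcal K$ and put $Y=X/K$.

If some $K'\in\mathcal K$ maps onto $Y$, then $(K\oplus K',X)$ is a vanishing pair. If some $K'\in\mathcal K$ embeds in $Y$, then $(X,\,Y\oplus X/K')$ is a vanishing pair. We assume that neither happens and derive a contradiction.

**Claim.** *Let $K'\in\mathcal K$, and let $K'\to Y$ be a nonzero map with kernel $N$ and image $J$. Then $N\in\mathcal K$, $\chi(X,J)=0$ and $\chi(K',J)>0$.*

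Write $J=L/K$. By assumption, $N$ and $L$ are nonzero proper subobjects of $X$. We have
$$d(N)+d(L)=d(K')+d(K)=2m.$$
So $N,L\in\mathcal K$, and $\chi(X,J)=d(K)-d(L)=0$.

Suppose that $u:X\to J$ is nonzero, with image $L'/K$. It is not monic, since $K$ does not embed in $Y$. So $\ker u$ and $L'$ are nonzero and proper, whereas
$$d(\ker u)+d(L')=d(X)+d(K)<2m.$$
This is impossible. Hence $\operatorname{Hom}(X,J)=0$, and so $\operatorname{Ext}^1(X,J)=0$. By (2.1), $\operatorname{Ext}^1(K',J)=0$, and the claim follows.

Since $\operatorname{Ext}^1(K,K)\ne0=\operatorname{Ext}^1(K,X)$, we have $\operatorname{Hom}(K,Y)\ne0$. By Lemma 2.1, $K_0=K$ maps onto a brick $J_0\subseteq Y$.

Suppose that $K_n\in\mathcal K$ maps onto a brick $J_n\subseteq Y$, with kernel $K_{n+1}$. By the claim, $K_{n+1}\in\mathcal K$ and
$$\chi(K_{n+1},J_n)=\chi(K_n,J_n)-q(J_n)>0.$$
So $K_{n+1}$ maps onto a brick $J_{n+1}\subseteq J_n$. This produces an infinite chain $K_0\supset K_1\supset\cdots$ with factors $J_0\supseteq J_1\supseteq\cdots$.

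If some $J_n\neq J_0$, then $\chi(J_0,J_i)<0$ for all $i\ge n$, by (3.2). This contradicts the bound $\chi(J_0,K/K_i)\ge-\operatorname{ext}(J_0,K)$. So all factors equal $J_0$, and Lemma 2.2 gives $\chi(Y,J_0)\ge0$. The claim now gives
$$0=\chi(X,J_0)=\chi(K,J_0)+\chi(Y,J_0)>0.$$
This contradiction completes the proof of Proposition 3.1. ∎

## 4. From vanishing to Serre duality

**Proposition 4.1.** *Suppose that $\mathcal A$ has no exceptional objects and has a vanishing pair $(Z,W)$. Then $\mathcal A$ has a wide subcategory derived equivalent to a smooth projective curve of positive genus.*

*Proof.* **Step 1. A good generator.**

The object $Z$ is filtered by subquotients of $W$, and conversely. Only finitely many subobjects of $Z$ and $W$ are needed to express this. Let $G_0$ be their direct sum, including $Z$ and $W$, and replace $\mathcal A$ by the wide subcategory generated by $G_0$. Then $\mathcal A=\langle Z\rangle=\langle W\rangle$.

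Let $\mathcal F$ consist of the objects filtered by subobjects of $Z$, and $\mathcal T$ of those filtered by quotients of $W$. By (2.1), $\operatorname{Ext}^1(\mathcal F,\mathcal T)=0$.

The class of quotients of objects of $\mathcal F$ contains all subquotients of $Z$. It is also closed under extensions. Indeed, take $0\to X'\to X\to X''\to0$ and epimorphisms $F'\to X'$ and $F''\to X''$ from $\mathcal F$. Pull the extension back to $F''$, and lift it along $\operatorname{Ext}^1(F'',F')\twoheadrightarrow\operatorname{Ext}^1(F'',X')$. The new middle term lies in $\mathcal F$ and maps onto $X$.

So every object is a quotient of an object of $\mathcal F$. Dually, every object embeds in an object of $\mathcal T$. Embed $G_0$ in $T\in\mathcal T$, put $G=T\oplus T/G_0\in\mathcal T$, and choose an epimorphism $F\to G$ with $F\in\mathcal F$. Then $G$ generates $\mathcal A$ as a wide subcategory, and $\operatorname{Ext}^1(F,G)=0$. By induction on the length of a filtration,
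$$\text{every object of }\operatorname{Filt}(G)\text{ is a quotient of some }F^n. \tag{4.1}$$

**Step 2. Small ind-objects lie in $\mathcal A$.**

We use the following standard facts [KS, §§8.6, 15.3]. The category $\operatorname{Ind}\mathcal A$ of left exact contravariant functors on $\mathcal A$ is a Grothendieck category containing $\mathcal A$ as a wide subcategory. Each object is a filtered colimit $M=\varinjlim M_j$ with $M_j\in\mathcal A$. For $Y\in\mathcal A$ we have $\operatorname{Ext}^i(Y,M)=\varinjlim\operatorname{Ext}^i_{\mathcal A}(Y,M_j)$. In particular $\operatorname{Ext}^2(Y,M)=0$.

Call $M$ *small* if $\operatorname{Hom}(Y,M)$ and $\operatorname{Ext}^1(Y,M)$ are finite-dimensional for all $Y\in\mathcal A$. The image of a map between small objects is small, because $\operatorname{Hom}(Y,-)$ is left exact and $\operatorname{Ext}^1(Y,-)$ is right exact. Hence so are the kernel and cokernel.

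Let $M$ be small. Choose $M_0\to M$, with $M_0\in\mathcal A$, inducing a surjection on $\operatorname{Ext}^1(G,-)$. Its cokernel $N$ is small, and $\operatorname{Ext}^1(G,N)=0$. Let $N'\subseteq N$ be the sum of the images of all maps from objects of $\operatorname{Filt}(G)$.

Consider a map $u:G\to N/N'$. The object $N'$ is a quotient of a coproduct of objects of $\operatorname{Filt}(G)$. So the boundary of $u$ in $\operatorname{Ext}^1(G,N')$ comes from an extension $0\to H\to\widetilde H\to G\to0$ with $H\in\operatorname{Filt}(G)$. This gives a map $\widetilde H\to N$ inducing $u$. Its image lies in $N'$, because $\widetilde H\in\operatorname{Filt}(G)$. Hence $u=0$.

Thus $\operatorname{Hom}(G,N/N')=0=\operatorname{Ext}^1(G,N/N')$. The objects of $\mathcal A$ sharing this property with $G$ form a wide subcategory, which must be all of $\mathcal A$. So $N=N'$.

By (4.1), the evaluation map $\operatorname{Hom}(F,N)\otimes F\to N$ is onto, and its source lies in $\mathcal A$. So $N$, and hence $M$, is finitely generated. Choose an epimorphism $M_1\to M$ with $M_1\in\mathcal A$. Its kernel is small, hence also finitely generated. So $M$ is the cokernel of a map in $\mathcal A$, that is, $M\in\mathcal A$.

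**Step 3. Serre duality.**

Fix $X\in\mathcal A$. The left exact functor $D\operatorname{Ext}^1(X,-)$ equals $\operatorname{Hom}(-,M)$ for some $M\in\operatorname{Ind}\mathcal A$. For an exact sequence $0\to K\to Y'\to Y\to0$ in $\mathcal A$, the kernel of $\operatorname{Ext}^1(Y,M)\to\operatorname{Ext}^1(Y',M)$ is
$$\operatorname{coker}\big(D\operatorname{Ext}^1(X,Y')\to D\operatorname{Ext}^1(X,K)\big)\ \subseteq\ D\operatorname{Hom}(X,Y).$$
These embeddings are natural in the exact sequence. Any finite set of classes in $\operatorname{Ext}^1(Y,M)$ is killed by some epimorphism $Y'\to Y$ in $\mathcal A$, since $Y$ is finitely generated. We obtain a natural injection
$$\theta:\operatorname{Ext}^1(-,M)\hookrightarrow D\operatorname{Hom}(X,-)$$
compatible with connecting maps. So $M$ is small, and $M\in\mathcal A$ by Step 2.

Comparing the two six-term exact sequences shows that $\operatorname{coker}\theta$ is an exact functor on $\mathcal A$. It is therefore represented by an ind-object $J$ with $\operatorname{Ext}^1(\mathcal A,J)=0$. This object is small, so $J\in\mathcal A$, and then $J=0$ by (3.1). Thus $\theta$ is an isomorphism.

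Define $t:\operatorname{Ext}^1(X,M)\to k$ by $t(\xi)=\theta(\xi)(1_X)$. For $V\in D^b(\mathcal A)$, composition followed by $t$ is a pairing
$$\operatorname{Hom}(X,V)\times\operatorname{Hom}(V,M[1])\to k.$$
For $V\in\mathcal A$ it is given by $\theta$. For $V\in\mathcal A[1]$ it is, up to sign, the pairing defining $M$. For all other shifts both spaces vanish. So the pairing is always perfect, and $D\operatorname{Hom}(X,-)$ is representable on $D^b(\mathcal A)$.

Our hypotheses are self-dual, so $D\operatorname{Hom}(-,X)$ is representable too. By (Q1), $\mathcal A$ has Serre duality.

Finally, $\chi(F,G)=\hom(F,G)>0$. So some connected component of $\mathcal A$ has nonzero Euler form. It cannot be derived equivalent to a homogeneous tube, and (Q2) finishes the proof. ∎

## 5. Splitting off classical subcategories

In this section and the next, $\mathcal A$ is any hereditary category. We first record some facts about projectives. Write $\operatorname{tr}_PX$ for the image of $\operatorname{Hom}(P,X)\otimes P\to X$.

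**Lemma 5.1.**

1. *A nonzero map from an indecomposable object to a projective is monic, and its source is projective. Any finite set of nonisomorphic indecomposable projectives can be ordered into an exceptional sequence.*
2. *If $P\not\cong P'$ are indecomposable projectives, then $\overline{P'}=P'/\operatorname{tr}_PP'$ is an indecomposable projective of $P^\perp$, and it determines $P'$ up to isomorphism.*
3. *If there are infinitely many nonisomorphic indecomposable projectives, there is an infinite exceptional sequence.*

*Proof.* (1) Subobjects of projectives are projective, so the map splits onto its image. Hence indecomposable projectives are bricks, and the existence of a nonzero map is a partial order on their isomorphism classes.

(2) We have $\overline{P'}\in P^\perp$, and $\operatorname{Hom}(\overline{P'},-)=\operatorname{Hom}(P',-)$ is exact on $P^\perp$. The object $\overline{P'}$ is nonzero, because $P'$ is not a summand of any $P^n$. The map $\operatorname{Hom}(P',P'')\to\operatorname{Hom}(\overline{P'},\overline{P''})$ is onto, so the remaining assertions follow from (1).

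(3) By (2), $P^\perp$ again has infinitely many indecomposable projectives. Iterate. ∎

**Lemma 5.2.** *A classical category $\mathcal C$ with a nonzero projective or injective object is a length category.*

*Proof.* By numerical finiteness, Lemma 5.1 and (Q1), there are finitely many indecomposable projectives $P_1,\dots,P_n$, with $n\ge1$. Their simple tops $S_i$ are the socles of the indecomposable injectives. Every nonzero quotient of $P_i$ maps onto $S_i$.

Let $\mathcal M$ be the Serre subcategory of objects having no $S_i$ as a subquotient. There are no nonzero maps from projectives to $\mathcal M$. The kernel of $P_i\to S_i$ is projective, so $\operatorname{Ext}^1(S_i,\mathcal M)=0$. Dually, $\operatorname{Ext}^1(\mathcal M,S_i)=0$.

By induction on $\sum_i\hom(P_i,X)$, every object $X$ is filtered by the $S_i$ and objects of $\mathcal M$. Hence $\mathcal C=\operatorname{Filt}(S_1,\dots,S_n)\oplus\mathcal M$. Since $\mathcal C$ is connected, $\mathcal M=0$. ∎

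**Lemma 5.3.** *Let $\mathcal C\subseteq\mathcal A$ be a wide subcategory that is classical and not a length category. Suppose that $\mathcal C$ is a Serre subcategory, or that $\mathcal A$ has no exceptional objects. Then $\mathcal A=\mathcal C\oplus\mathcal C^\perp$.*

*Proof.* By Lemma 5.2, $\mathcal C$ has no nonzero projectives or injectives.

First, $\operatorname{Hom}(\mathcal C^\perp,\mathcal C)=0$. If there are no exceptional objects, this follows from (3.1). If $\mathcal C$ is a Serre subcategory, the image of such a map lies in $\mathcal C$ and is injective there by (2.1), so it is zero.

Let $R$ be the right adjoint of $D^b(\mathcal C)\to D^b(\mathcal A)$, given by (Q3). For $X\in\mathcal A$ and $C\in\mathcal C$,
$$\operatorname{Ext}^n(C,X)=\operatorname{Hom}(C,H^nRX)\oplus\operatorname{Ext}^1(C,H^{n-1}RX).$$
So $H^nRX=0$ for $n\neq0,1$. Taking $n=2$ shows that $H^1RX$ is injective in $\mathcal C$, hence zero. Thus $RX\in\mathcal C$. Dually, the left adjoint $L$ sends $\mathcal A$ to $\mathcal C$.

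The kernel and cokernel of the counit $RX\to X$ lie in $\mathcal C^\perp$. The kernel embeds in an object of $\mathcal C$, so it is zero. For $Y\in\mathcal C^\perp$ we have $\operatorname{Hom}(LY,\mathcal C)=\operatorname{Hom}(Y,\mathcal C)=0$. So $LY=0$, and $\operatorname{Ext}^1(Y,\mathcal C)=0$. Therefore the counit splits, which gives the decomposition. ∎

**Proposition 5.4.** *If $\mathcal A$ has no exceptional objects and is not a length category, then it has a direct summand derived equivalent to a smooth projective curve of positive genus. This summand is not a length category.*

*Proof.* Propositions 3.1 and 4.1 give a wide subcategory $\mathcal C$ derived equivalent to such a curve. The group $K_0(\mathcal C)$ contains the Jacobian, so it has torsion. The Grothendieck group of a length category is free. So $\mathcal C$ is not a length category, and Lemma 5.3 applies. ∎

## 6. Exceptional objects

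**Lemma 6.1.** *Suppose that $\mathcal A$ has an exceptional sequence $E_1,\dots,E_n$ such that $\mathcal C=\{E_1,\dots,E_n\}^\perp$ is zero or classical. Then every connected component of $\mathcal A$ is classical.*

*Proof.* The category $D^b(\mathcal A)$ has a semiorthogonal decomposition into $D^b(\mathcal C)$ and $n$ copies of $D^b(k)$, and $K_0(\mathcal A)=\mathbb Z^n\oplus K_0(\mathcal C)$; see [RV1, §3]. By (Q3), $\mathcal A$ is saturated, so it has Serre duality.

The embedding of $D^b(\mathcal C)$ has a right adjoint. So a class $v\in K_0(\mathcal C)$ with $\chi(v,\mathcal C)=0$ also has $\chi(v,\mathcal A)=0$. Hence $\mathcal A$ is numerically finite. These properties pass to components. Tubes are not saturated, so (Q2) gives the result. ∎

**Proposition 6.2.** *If $\mathcal A$ has no infinite exceptional sequence, then it has the following property.*

> **(P)** *Either $\mathcal A$ is a length category, or it has a Serre subcategory that is classical and not a length category.*

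*Proof.* Suppose that (P) fails. If it also fails in $E^\perp$ for some exceptional $E$, replace $\mathcal A$ by $E^\perp$. Successive choices form an exceptional sequence, so this process stops. We may therefore assume that $E^\perp$ satisfies (P) for every exceptional $E$. By Proposition 5.4, an exceptional object $E$ exists.

**Step 1. $E$ has finite length.**

Put $\mathcal B=E^\perp\cap\langle E\rangle$. For $K\subsetneq E$ we have $\operatorname{Hom}(E,K)=0$. So the middle term of the universal extension
$$0\to K\to P_K\to E\otimes\operatorname{Ext}^1(E,K)\to0$$
lies in $\mathcal B$. By (2.1), $\operatorname{Ext}^1(K,\mathcal B)=0$, so $P_K$ is projective in $\mathcal B$.

The subobjects of $E$ generate $\langle E\rangle$ as a wide subcategory. Hence so do $E$ and the indecomposable projectives of $\mathcal B$. By Lemma 5.1 these can be arranged into a finite exceptional sequence, and its perpendicular category in $\langle E\rangle$ is zero.

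By Lemma 6.1, the components of $\langle E\rangle$ are classical. They are Serre subcategories of $\mathcal A$. Since (P) fails, they are length categories.

**Step 2. There is a simple exceptional object.**

Let $S\subseteq E$ be simple. Choose a quotient $Y$ of $E$ of minimal length into which $S$ embeds. Then $\operatorname{Hom}(S,Y/S)=0$. So $\operatorname{Ext}^1(S,S)$ embeds in $\operatorname{Ext}^1(S,Y)$, which vanishes by (2.1).

**Step 3. The contradiction.**

The category $\langle S\rangle$ consists of the objects $S^r$. The functor $S^\perp\to\mathcal A/\langle S\rangle$ is an equivalence [GL]. Indeed, it is fully faithful, and any $X$ is isomorphic modulo $\langle S\rangle$ to an object of $S^\perp$: divide by $\operatorname{tr}_SX$ and take the universal extension. Let $\pi:\mathcal A\to S^\perp$ be the resulting exact functor.

Suppose that $S^\perp$ is a length category. A monotone chain of subobjects $X_m\subseteq X$ becomes stationary under $\pi$, say from $m=n$ on. If it descends, then $X_n/X_m\cong S^r$ with $r\le\hom(X_n,S)$. If it ascends, then $X_m/X_n\cong S^r$ with $r\le\hom(S,X/X_n)$. In both cases the chain stabilizes. So $\mathcal A$ is a length category, a contradiction.

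Otherwise, by (P), $S^\perp$ has a classical Serre subcategory $\mathcal C$ that is not a length category. Then $\pi^{-1}(\mathcal C)$ is a Serre subcategory of $\mathcal A$ in which the perpendicular category of $S$ is $\mathcal C$. Its components are classical by Lemma 6.1. They are not all length categories, since $\mathcal C$ is a wide subcategory of $\pi^{-1}(\mathcal C)$. So $\mathcal A$ satisfies (P), again a contradiction. ∎

**Lemma 6.3.** *If $\mathcal A$ has an infinite exceptional sequence $(E_i)$, then it has a wide subcategory equivalent to the finite-dimensional representations of an acyclic quiver with infinitely many vertices.*

*Proof.* It suffices to find an infinite exceptional sequence $(F_i)$ with $\operatorname{Hom}(F_j,F_i)=0$ for $i<j$. Then $\operatorname{Filt}(F_1,F_2,\dots)$ is a wide length subcategory with simple objects $F_i$ [R]. Its Ext-quiver is acyclic, and (Q4) applies.

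For $i<j$ we have $\operatorname{Ext}^1(E_i,E_j)=0$. By the Happel–Ringel lemma [HRi, Lemma 4.1], whose proof holds in any hereditary category, every nonzero map $E_j\to E_i$ is monic or epic. By Ramsey's theorem, we may pass to a subsequence such that one of the following holds for all $i<j$:

- $\operatorname{Hom}(E_j,E_i)=0$;
- there is a monomorphism $E_j\to E_i$;
- there is an epimorphism $E_j\to E_i$.

In the first case take $F_i=E_i$.

In the second case, every $E_l$ with $l\ge2$ is projective in $E_1^\perp$, by (2.1). Put $F_i=E_{2i}/\operatorname{tr}_{E_{2i+1}}E_{2i}$. By Lemma 5.1, $F_i$ is an indecomposable projective of $\mathcal B_i=\{E_1,E_{2i+1}\}^\perp$, so it is exceptional. It lies in the wide subcategory generated by $E_{2i}$ and $E_{2i+1}$. Hence $(F_i)$ is an exceptional sequence.

For $j>i$, both $E_{2j}$ and $F_j$ lie in $\mathcal B_i$. A nonzero map $F_j\to F_i$ would make $F_j$ projective in $\mathcal B_i$. The epimorphism $E_{2j}\to F_j$ would then split. This is impossible, because its kernel is nonzero and $E_{2j}$ is indecomposable.

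In the third case, let $F_i$ be the common kernel of all maps $E_{2i+1}\to E_{2i}$. For given $i<j$, apply the preceding argument in $\mathcal A^{\mathrm{op}}$ to the five terms $E_{2j+2},E_{2j+1},E_{2j},E_{2i+1},E_{2i}$. ∎

## 7. Proofs of the main results

**Proof of the Main Theorem.** In case (a) there are arbitrarily long exceptional sequences. So $\mathcal A$ is not numerically finite, and (b) fails.

Suppose that (a) fails. By Lemma 6.3, $\langle X\rangle$ has no infinite exceptional sequence. By Proposition 6.2, it has a classical Serre subcategory $\mathcal C$ that is not a length category. This is also a Serre subcategory of $\mathcal A$, so it is a direct summand by Lemma 5.3. Since $\mathcal A$ is connected, $\mathcal A=\mathcal C=\langle X\rangle$. The remaining assertions follow from (Q1), (Q3) and Lemma 5.2. ∎

**Proof of the Corollary.**

1. Numerical finiteness excludes case (a). Apply (Q4) if $\mathcal A$ is a length category, and the Main Theorem otherwise.

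2. Apply (Q4) or Proposition 5.4. A vertex without a loop would give an exceptional simple object.

3. A tilting object makes $K_0$ free of finite rank [HRS], and $K_0(\operatorname{nil}Q)$ is free on the vertices of $Q$. Conversely, let $K_0(\mathcal A)$ be finitely generated. If $\mathcal A$ is a length category, its quiver is finite. Otherwise $\mathcal A$ is classical by part 1. In the curve case, finite generation forces the underlying curve to be $\mathbb P^1$ [RV1, Thm. 2.3], and the category of sheaves then has a tilting object [RV1, Prop. 5.1]. So does $\operatorname{mod}kQ$. Among hereditary categories, having a tilting object is invariant under derived equivalence; see [HR] and the introduction of [RV1].

4. If $E$ is exceptional, then $\chi(E,-)$ maps $K_0(\mathcal A)$ onto $\mathbb Z$. If there are no exceptional objects, then by part 2 either length or rank does so. ∎
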